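\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dual}{\overline{\lambda}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\NE}{NE}

\title[Toric spaces over neighborly spheres]{Wedge operations and toric spaces over neighborly spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

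\begin{document}

\begin{abstract}
Let $K$ be the underlying sphere of a complete simplicial fan in $\R^n$ with $m\geq n+3$ rays.
We prove that if $K$ is neighborly and $n\geq 500$, then $K$ admits no mod~$2$ characteristic map.
Hence, over all dimensions $n\geq4$, only finitely many such neighborly spheres support a small cover, a quasitoric manifold, or a toric manifold.
In particular, a conjecture of Gretenkort, Kleinschmidt, and Sturmfels holds with finitely many exceptions.
For projective toric manifolds we determine the exceptional dimensions exactly: $K$ can be neighborly if and only if $n\in\{2,3,5,7\}$.
The finiteness proof combines the correspondence between wedges and repeated rows of a dual characteristic map with an average over the hyperplanes of a binary matroid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A simplicial complex $K$ with vertex set $[m]=\{1,\ldots,m\}$ is a \emph{star-shaped $(n-1)$-sphere} if it is the underlying complex of a complete simplicial fan in $\R^n$.
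Its \emph{Picard number} is $p\coloneqq m-n$.
The boundary of a simplicial polytope is star-shaped.
So is the complex of a \emph{toric manifold}, that is, of a complete non-singular toric variety.
We write $d(K)$ for the smallest cardinality of a non-face of $K$.
The sphere $K$ is \emph{neighborly} if every set of at most $\lfloor n/2\rfloor$ vertices is a face, or equivalently, if $2d(K)\geq n+1$.

Neighborly spheres are the extremal cases of the upper bound theorem \cite{McMullen1970,Stanley1975}.
A toric manifold $X$ of complex dimension $n$ and Picard number $p$ satisfies
$$
    b_{2i}(X)\leq\binom{p+i-1}{i}\qquad\text{for }0\leq i\leq n/2,
$$
and all of these are equalities exactly when its sphere is neighborly.
For $p\leq2$, the bounds are attained by $\C P^n$ and $\C P^{\lfloor n/2\rfloor}\times\C P^{\lceil n/2\rceil}$.
If quotient singularities are allowed, they are attained for all $n\geq2$ and all $p$.
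Non-singularity, however, forces $K$ to be \emph{colorable}: there is a map $\lambda\colon[m]\to\Z_2^n$ sending every facet to a basis, where $\Z_2=\Z/2\Z$.
Colorability is also necessary for a quasitoric manifold \cite{DJ1991} or a topological toric manifold \cite{IFM2013} to exist over $K$.
For polytopal $K$, it is equivalent to the existence of a small cover \cite{DJ1991}.
Since every sphere with $n\leq3$ is neighborly, the question is the following.

\begin{problem}\label{problem}
    For which $n\geq4$ and $m\geq n+3$ is there a neighborly star-shaped $(n-1)$-sphere on $[m]$ that supports a toric manifold, or is at least colorable?
    Are there infinitely many such spheres?
\end{problem}

In 1990, Gretenkort, Kleinschmidt, and Sturmfels \cite{GKS1990} proved that cyclic polytopes in this range support no toric manifold, and conjectured the same for neighborly polytopes.
Davis and Januszkiewicz \cite{DJ1991} observed that a colorable neighborly sphere with $n\geq4$ has $m<2^n$.
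Hasui \cite{Hasui2015} classified the small covers over dual cyclic polytopes.
Barali\'c and Milenkovi\'c \cite{BM2022} lowered the bound on $m$ to the order of $2^{n/2}$, and found many colorable neighborly polytopes in dimensions $4$ to $7$.
More recently, Choi, Jang, and Vall\'ee \cite{CJV_Picard4} disproved the conjecture of \cite{GKS1990} as stated, by finding toric manifolds of Picard number~$4$ over neighborly polytopes.
The known bounds leave exponentially many values of $m$ open in each dimension, and to our knowledge no dimension had been excluded.
We show that all large dimensions are excluded.

\begin{restatable}{theorem}{main}\label{thm:main}
    Let $K$ be a colorable star-shaped $(n-1)$-sphere with $m\geq n+3$ vertices.
    \begin{enumerate}
        \item If $n\geq500$, then $K$ is not neighborly.
        \item If $n$ exceeds an absolute constant, then $d(K)<n/2-\sqrt n/4$.
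    \end{enumerate}
\end{restatable}

Together with the bound $m<2^n$, this answers the second question of Problem~\ref{problem}.

\begin{corollary}\label{cor:finite}
    Up to isomorphism, only finitely many neighborly star-shaped spheres with $n\geq4$ and $m\geq n+3$ are colorable.
    In particular, the conjecture of Gretenkort, Kleinschmidt, and Sturmfels holds for all but finitely many combinatorial types.
\end{corollary}

For projective toric manifolds, we obtain the optimal bound in every dimension.

\begin{theorem}\label{thm:projective}
    Let $K$ be the sphere of a projective toric manifold of dimension $n$ and Picard number at least~$3$.
    Then
    $$
        d(K)\leq\left\lfloor\frac{2n+6}{5}\right\rfloor,
    $$
    and equality is attained for every $n\geq2$.
    Consequently, such a manifold with $K$ neighborly exists if and only if $n\in\{2,3,5,7\}$.
\end{theorem}

Thus the projective form of the conjecture holds without exception in every even dimension $n\geq4$.
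The examples attaining equality have Picard number~$3$ and appear in Batyrev's classification \cite{Batyrev1991}; the new part is the upper bound for arbitrary Picard number.
We do not determine the finite list in Corollary~\ref{cor:finite}, and we do not expect the constant $500$ to be optimal.

Our starting point is the method by which Choi, Jang, and Vall\'ee \cite{CJV_lifting}, building on \cite{CP_wedge_1,CP_wedge_2}, proved the toric lifting property for Picard number~$4$.
One replaces $\lambda$ by its Gale dual, whose repeated rows come only from wedges and suspensions.
What remains embeds in the binary matroid $\Z_2^p\setminus\{0\}$, where one can count.
In \cite{CJV_lifting} the count runs over the bases of the matroid of rank~$4$.
Here it runs over the hyperplanes of the matroid of arbitrary rank.
For a neighborly sphere, these hyperplanes turn out to be close, on average, to half-spaces of the real Gale dual of the fan.
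Forster's method for bounding sign-rank \cite{Forster2002} then gives $m<3p^2$, whereas a linear programming bound from coding theory gives $p=O(\log n)$.

Section~\ref{sec:projective} proves Theorem~\ref{thm:projective}.
Sections~\ref{sec:prelim} and~\ref{sec:rows} introduce dual characteristic maps and bound their repeated rows.
In Section~\ref{sec:proof}, we deduce Theorem~\ref{thm:main} from two inequalities, which are proved in Section~\ref{sec:average}.

\section{The projective case}\label{sec:projective}

Let $K$ be a star-shaped $(n-1)$-sphere on $[m]$.
Fix a complete simplicial fan with underlying complex $K$, and let $v_1,\ldots,v_m$ generate its rays.
The \emph{relations}
$$
    \cR\coloneqq\Big\{c\in\R^m \;\Big|\; \sum_{i}c(i)v_i=0\Big\}
$$
form a vector space of dimension $p$.
For $c\in\cR$, put $\supp^+c=\{i\mid c(i)>0\}$ and $\supp^-c=\{i\mid c(i)<0\}$.
The following standard lemma needs neither projectivity nor non-singularity.

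\begin{lemma}\label{lemma:relations}
    \begin{enumerate}
        \item If $c\in\cR$ is nonzero, then $\supp^+c$ or $\supp^-c$ is a non-face of $K$.
        \item For every minimal non-face $P$ of $K$, there is $r_P\in\cR$ with $\supp^+r_P=P$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    If both supports were faces, then $c$ would give a common point of the relative interiors of two distinct cones of the fan.
    This proves (1).

    By completeness, $\sum_{i\in P}v_i=\sum_{i\in Q}a_iv_i$ for a face $Q$ and numbers $a_i>0$.
    Let $r_P$ be the relation obtained by subtracting the right side from the left.
    It is nonzero because $P\neq Q$.
    Since $\supp^-r_P\subset Q$ is a face, $\supp^+r_P$ is a non-face by (1).
    It is contained in $P$, and hence equals $P$.
\end{proof}

For the rest of this section, the fan is that of a projective toric manifold $X$, and the $v_i$ are primitive.
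The $a_i$ above are then integers.
Therefore the \emph{primitive relation} $r_P$ satisfies
\begin{equation}\label{eq:primitive}
    r_P(i)=1\text{ for }i\in P,\qquad r_P(i)\in\Z_{\leq0}\text{ for }i\notin P.
\end{equation}

We identify $\cR$ with the space of numerical classes of curves on $X$.
The Mori cone $\NE(X)\subset\cR$ is a pointed full-dimensional polyhedral cone, and it is generated by the primitive relations \cite{Batyrev1991}.
Its dual, the nef cone, consists of the functionals
$$
    \deg_\varphi(c)\coloneqq\sum_ic(i)\varphi(v_i),
$$
where $\varphi\colon\R^n\to\R$ is convex and is linear on each cone of the fan \cite[Chapter~6]{CLS2011}.
For such a function $\varphi$,
\begin{equation}\label{eq:positive degree}
    \deg_\varphi(c)>0\quad\Longrightarrow\quad\supp^+c\text{ is a non-face}.
\end{equation}
Indeed, if $\supp^+c$ is a face, then
$$
    \sum_{c(i)>0}c(i)\varphi(v_i)=\varphi\Big(\sum_{c(i)>0}c(i)v_i\Big)=\varphi\Big(\sum_{c(i)<0}|c(i)|v_i\Big)\leq\sum_{c(i)<0}|c(i)|\varphi(v_i).
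$$
We also need Reid's description of extremal rays.

\begin{theorem}[\cite{Reid1983}; see also \cite{Casagrande2003}]\label{thm:Reid}
    Every extremal ray of $\NE(X)$ is spanned by a primitive relation $r_P$ with the following property.
    If $\tau$ is a face of $K$ with $\supp^-r_P\subset\tau$ and $\tau\cap P=\varnothing$, then $\tau\cup(P\setminus\{x\})$ is a face for every $x\in P$.
\end{theorem}

\begin{proposition}\label{prop:five}
    If $p\geq3$, then there are a set $V$ of $n+3$ vertices and a list of five non-faces contained in $V$ such that each vertex belongs to at most two members of the list.
\end{proposition}

\begin{proof}
    Let $r_0=r_{P_0}$ span an extremal ray as in Theorem~\ref{thm:Reid}, and fix $x\in P_0$.
    By that theorem, some facet $\sigma$ contains $\supp^-r_0\cup(P_0\setminus\{x\})$.
    Put $\tau=\sigma\setminus P_0$.
    Applying the theorem again, $\tau\cup(P_0\setminus\{x'\})$ is a facet for every $x'\in P_0$.
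    Modulo the span of $\{v_i\mid i\in\tau\}$, the vectors indexed by $P_0$ sum to zero, so the images of these maximal cones cover the quotient space.
    Hence no other facet contains $\tau$.

    Let $Y=[m]\setminus(\sigma\cup\{x\})$, which has $p-1\geq2$ elements.
    For each $y\in Y$, the set $\tau\cup\{y\}$ is a non-face.
    Choose a minimal non-face $P_y\subset\tau\cup\{y\}$, and write $r_y=r_{P_y}$.
    Then $y\in P_y$ and $P_y\cap P_0=\varnothing$.
    For distinct $y,y'\in Y$, both $r_y$ and $r_y-r_{y'}$ have a positive entry at $y$.
    Hence neither is a multiple of $r_0$.

    Take $\varphi$ such that $\deg_\varphi$ is a generic point of the facet of the nef cone dual to $r_0$.
    Then $\deg_\varphi(r_0)=0$, while the numbers $\deg_\varphi(r_y)$ are positive and pairwise distinct.
    After subtracting a linear function, we may assume that $\varphi$ vanishes on the cone of $\sigma$.
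    Convexity gives $\varphi\geq0$, and we have
    $$
        0<\deg_\varphi(r_y)=\varphi(v_y)-\sum_{r_y(i)<0}|r_y(i)|\varphi(v_i).
    $$
    The coefficients are integers, so $\varphi(v_i)<\varphi(v_y)$ for all $i\in\supp^-r_y$.

    Let $y_1$ and $y_2$ be two elements of $Y$ with the smallest values of $\varphi(v_y)$, and put $V=\sigma\cup\{x,y_1,y_2\}$.
    By the previous paragraph, the relations $r_0$, $r_1\coloneqq r_{y_1}$, and $r_2\coloneqq r_{y_2}$ vanish outside $V$.
    We number $y_1$ and $y_2$ so that $\deg_\varphi(r_2)>\deg_\varphi(r_1)$.
    For a large positive number $T$, consider the five relations
    \begin{equation}\label{eq:five}
        r_0,\qquad r_1,\qquad r_0+r_1,\qquad r_2-r_1,\qquad r_2-r_1-Tr_0.
    \end{equation}
    The positive support of the first is $P_0$.
    The other four have positive degree, so their positive supports are non-faces by \eqref{eq:positive degree}.
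    It remains to check, using \eqref{eq:primitive}, that at most two of the relations \eqref{eq:five} are positive at any vertex $i$.
    \begin{itemize}
        \item Let $i\in P_0$. Then $r_0(i)=1$ and $r_1(i),r_2(i)\leq0$, and the fifth relation is negative at $i$.
        If $r_1(i)=0$, only the first and third are positive.
        If $r_1(i)\leq-1$, only the first and fourth can be positive.
        \item Let $i\in P_{y_1}$. Then $r_1(i)=1$, $r_0(i)\leq0$, and $r_2(i)\leq1$.
        If $r_0(i)=0$, only the second and third are positive.
        If $r_0(i)\leq-1$, only the second and fifth can be positive.
        \item Otherwise $r_0(i),r_1(i)\leq0$, and only the fourth and fifth can be positive. \qedhere
    \end{itemize}
\end{proof}

The extremal examples are wedges.
For a tuple $J=(j_1,\ldots,j_m)$ of positive integers, the complex $K(J)$ has $j_i$ copies of each vertex $i$ of $K$.
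Its minimal non-faces are obtained from those of $K$ by replacing each vertex with all of its copies \cite{BBCG2015}.
Raising one entry of $J$ by $1$ is a \emph{wedge operation}, and it preserves the Picard number.
If $K$ supports a projective toric manifold, then so does $K(J)$, by Ewald's canonical extension \cite{Ewald1986,CP_wedge_1}.

\begin{example}\label{example:pentagon}
    Let $L$ be the boundary of a pentagon, labeled so that its minimal non-faces are $\{i,i+1\}$ with indices modulo~$5$.
    It supports the blow-up of $\C P^2$ at two fixed points.
    Given $n\geq2$, write $n+3=5a+b$ with $0\leq b\leq4$.
    Form $J$ from $(a,a,a,a,a)$ by adding $1$ at the first $b$ of the positions $1,3,5,2$.
    Then $L(J)$ supports a projective toric manifold of dimension $n$ and Picard number~$3$.
    The number $d(L(J))=\min_i(j_i+j_{i+1})$ is $2a$ if $b\leq2$, and $2a+1$ if $b\geq3$.
    In both cases it equals $\lfloor(2n+6)/5\rfloor$.
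\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
    Proposition~\ref{prop:five} gives $5d(K)\leq2(n+3)$, and Example~\ref{example:pentagon} attains the resulting bound.
    Hence a neighborly example of dimension $n\geq2$ exists if and only if $5(\lfloor n/2\rfloor+1)\leq2n+6$.
    For $n=2k$ this means $k\leq1$, and for $n=2k+1$ it means $k\leq3$.
\end{proof}

\section{The general case: Preliminaries}\label{sec:prelim}

From now on, $K$ is a colorable star-shaped $(n-1)$-sphere on $[m]$ with Picard number $p\geq3$, and $d=d(K)$.
No compatibility between the fan and the coloring is assumed.

\subsection{Dual characteristic maps and non-faces}

Regard a mod~$2$ characteristic map $\lambda\colon[m]\to\Z_2^n$ as an $n\times m$ matrix.
Let $\dual$ be an $m\times p$ matrix whose columns form a basis of $\ker\lambda$, and write $\dual(i)\in\Z_2^p$ for its $i$th row.
This is the \emph{dual characteristic map} of \cite{CJV_lifting}.
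For a facet $\sigma$, no nonzero element of $\ker\lambda$ is supported on $\sigma$.
Hence
\begin{equation}\label{eq:Gale}
    \text{the $p$ rows $\dual(i)$ with $i\notin\sigma$ form a basis of }\Z_2^p.
\end{equation}
Every face of $K$ with $n-1$ vertices lies in exactly two facets.
It follows that, given a face $\tau$ and a vertex $w\notin\tau$, some facet contains $\tau$ and omits $w$.
In particular, all rows of $\dual$ are nonzero.

For a linear functional $\omega\colon\Z_2^p\to\Z_2$, define
$$
    S_\omega\coloneqq\{i\in[m]\mid\omega(\dual(i))=1\}.
$$

\begin{lemma}\label{lemma:hyperplane}
    If $\omega\neq0$, then $S_\omega$ is a non-face of $K$. In particular, $|S_\omega|\geq d$.
\end{lemma}

\begin{proof}
    If $S_\omega$ were contained in a facet $\sigma$, then $\omega$ would vanish on the basis \eqref{eq:Gale}.
\end{proof}

\subsection{Wedge operations}

The next lemma is the observation of \cite{CP_wedge_2,CJV_lifting} that equal rows come from a wedge or a suspension.
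We state it in terms of minimal non-faces.

\begin{lemma}\label{lemma:wedge}
    Let $v$ and $w$ be distinct vertices with $\dual(v)=\dual(w)$.
    Then every minimal non-face of $K$ contains both of them or neither.
\end{lemma}

\begin{proof}
    Suppose that a minimal non-face $P$ contains $v$ but not $w$.
    Some facet contains $P\setminus\{v\}$ and omits $w$.
    It also omits $v$, because $P$ is a non-face.
    This contradicts \eqref{eq:Gale}.
\end{proof}

\section{Repeated rows}\label{sec:rows}

We show that if $d$ is close to $n/2$, then $\dual$ is close to being injective.

\begin{lemma}\label{lemma:disjoint}
    For any set $A$ of $p-2$ vertices, there are two disjoint minimal non-faces of $K$ that do not meet $A$.
\end{lemma}

\begin{proof}
    The relations vanishing on $A$ contain a two-dimensional subspace of $\cR$.
    On its unit circle, let $O$ be the set of all $c$ such that $\supp^+c$ is a non-face.
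    The set $O$ is open, since a small perturbation can only enlarge the positive support.
    By Lemma~\ref{lemma:relations}(1), the sets $O$ and $-O$ cover the circle.
    They are therefore both nonempty, and they meet because the circle is connected.
    For $c\in O\cap(-O)$, choose one minimal non-face in $\supp^+c$ and one in $\supp^-c$.
\end{proof}

\begin{proposition}\label{prop:rows}
    \begin{enumerate}
        \item Each row of $\dual$ occurs at most $n-2d+3$ times.
        \item If $K$ is neighborly and $p\geq4$, then at most one pair of distinct vertices has equal rows.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Let $A$ be a set of $p-2$ vertices with linearly independent rows.
    Let $A'$ be the set of all vertices whose row equals that of a vertex in $A$.
    By Lemma~\ref{lemma:wedge}, the two non-faces of Lemma~\ref{lemma:disjoint} do not meet $A'$.
    Hence $2d\leq m-|A'|$, that is,
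    \begin{equation}\label{eq:copies}
        |A'\setminus A|\leq n-2d+2.
    \end{equation}
    The rows are nonzero and span $\Z_2^p$, so $A$ can be chosen to contain any given vertex.
    This proves (1).
    If $p\geq4$, then $A$ can be chosen to contain any two vertices with distinct rows.
    If $K$ is neighborly, the right side of \eqref{eq:copies} is at most $1$, and (2) follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The proof rests on two inequalities, both established in Section~\ref{sec:average}.
The first forces $p$ to be large, and the second forces it to be small.

\begin{proposition}\label{prop:lower}
    Let $C$ be the number of ordered pairs $(i,i')\in[m]^2$ with $\dual(i)=\dual(i')$, including those with $i=i'$.
    Then
    \begin{equation}\label{eq:lower}
        \frac mp-(m-2d)-\frac{m}{2^p-1}\leq\sqrt{\frac{2^p\,C}{2^p-1}}.
    \end{equation}
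\end{proposition}

\begin{proposition}\label{prop:upper}
    Let $1\leq q\leq p$ be an integer, and put $N=n+q$.
    For any real number $j>0$ with $N-2d\leq j<\sqrt N$,
    \begin{equation}\label{eq:upper}
        2^q\leq\frac{N(N-j)(j+1)^2}{j(N-j^2)}.
    \end{equation}
\end{proposition}

We now restate the main theorem and derive it from these.

\main*

\begin{proof}
    (1) Suppose that $K$ is neighborly and $n\geq500$.
    If $p=3$, then Proposition~\ref{prop:rows}(1) shows that each of the seven nonzero rows occurs at most twice.
    This gives $m\leq14$, so we must have $p\geq4$.

    By Proposition~\ref{prop:rows}(2), $m\leq2^p$ and $C\leq m+2$.
    Hence
    $$
        \frac{m}{2^p-1}\leq\frac{16}{15}\qquad\text{and}\qquad\frac{2^p\,C}{2^p-1}\leq m+2+\frac{18}{15}<m+4.
    $$
    Since $m-2d\leq p-1$, inequality \eqref{eq:lower} yields
    \begin{equation}\label{eq:neighborly}
        \frac mp-p-\frac1{15}<\sqrt{m+4}.
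    \end{equation}
    Assume that $m\geq3p^2$, so that $m\geq48$.
    Then
    $$
        \frac mp-p\geq2\sqrt{m/3}>1.15\sqrt m\qquad\text{and}\qquad\sqrt{m+4}\leq\sqrt{13m/12}<1.05\sqrt m,
    $$
    which contradicts \eqref{eq:neighborly}.
    Therefore $n+p<3p^2$.

    Let $q$ be the least positive integer with $n+q<3q^2$.
    We have just shown that $q\leq p$.
    Also $q\geq14$, because $3\cdot13^2-13=494<n$.
    Put $N=n+q$ and $j=q-1$.
    Then $N-2d\leq j$, and the choice of $q$ gives $3j^2<N<3q^2$.
    In particular, $N/(N-j^2)<3/2$, and \eqref{eq:upper} yields
    $$
        2^q<\frac{9q^4}{2(q-1)}.
    $$
    For $q=14$, the left side is $16384$ and the right side is less than $13298$.
    When $q\geq14$ increases by $1$, the left side doubles, while the right side is multiplied by less than $(15/14)^4<2$.
    Hence the inequality fails for all $q\geq14$, a contradiction.

    (2) Suppose that $n$ is large and $n-2d\leq\sqrt n/2$.
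    All implied constants below are absolute.
    Put $q=\lceil2\log_2n\rceil$, $N=n+q$, and $j=\frac34\sqrt n$.
    Then $N-2d\leq q+\sqrt n/2\leq j$ and $N-j^2\geq7n/16$.
    If $q\leq p$, then \eqref{eq:upper} gives $n^2\leq2^q=O(n^{3/2})$, which is false for large $n$.
    Hence $p<q$, and so $m=O(n)$ and $m-2d=O(\sqrt n)$.

    By Proposition~\ref{prop:rows}(1), each row occurs at most $\sqrt n$ times.
    Thus $m/(2^p-1)\leq\sqrt n$ and $C\leq m\sqrt n$.
    Now \eqref{eq:lower} gives $n/p=O(n^{3/4})$.
    This contradicts $p<q$ for large $n$.
\end{proof}

\section{The averaging step}\label{sec:average}

Both remaining propositions are proved by averaging over linear functionals $\omega$ on $\Z_2^p$.
For the first, we adapt Forster's lower bound for the sign-rank of Hadamard matrices to allow some wrong signs.
It uses the following normalization theorem.

\begin{theorem}[Forster \cite{Forster2002}]\label{thm:Forster}
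    Let $g_1,\ldots,g_m\in\R^p$, where $m\geq p$, and suppose that any $p$ of them are linearly independent.
    Then there is $B\in GL(p,\R)$ such that the unit vectors $u_i=Bg_i/\|Bg_i\|$ satisfy
    $$
        \sum_{i=1}^m\langle u_i,x\rangle^2=\frac mp\qquad\text{for every unit vector }x\in\R^p.
    $$
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
    For each $\omega\neq0$, use Lemma~\ref{lemma:hyperplane} to choose a minimal non-face $P_\omega\subset S_\omega$.
    Since the fan is complete, $-\sum_iv_i$ is a non-negative combination of the $v_i$.
    Hence there is a relation all of whose entries are positive.
    Subtracting a small multiple of it from the relation $r_{P_\omega}$ of Lemma~\ref{lemma:relations}(2), we obtain $c_\omega\in\cR$ that is positive on $P_\omega$ and negative at every other vertex.

    Identify $\cR$ with $\R^p$, and let $g_i\in\R^p$ represent the $i$th coordinate, so that $\langle g_i,c\rangle=c(i)$.
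    The finitely many numbers $\langle g_i,c_\omega\rangle$ are nonzero.
    We may therefore perturb the $g_i$ so that any $p$ of them are linearly independent, without changing the signs of these numbers.
    Take $B$ and $u_i$ as in Theorem~\ref{thm:Forster}, and let $x_\omega$ be the unit vector in the direction of $(B^{-1})^{T}c_\omega$.
    Then $\langle u_i,x_\omega\rangle$ is positive for $i\in P_\omega$ and negative otherwise.

    For every $\omega$, including $\omega=0$, put
    $$
        U_\omega\coloneqq\sum_{i\in S_\omega}u_i-\sum_{i\notin S_\omega}u_i=-\sum_{i=1}^m(-1)^{\omega(\dual(i))}u_i.
    $$
    Let $\omega\neq0$.
    The only negative terms of $\langle U_\omega,x_\omega\rangle$ come from $S_\omega\setminus P_\omega$.
    Since $|\langle u_i,x_\omega\rangle|\leq1$, we obtain
    \begin{align*}
        \|U_\omega\|\geq\langle U_\omega,x_\omega\rangle
        &=\sum_{i=1}^m|\langle u_i,x_\omega\rangle|-2\sum_{i\in S_\omega\setminus P_\omega}|\langle u_i,x_\omega\rangle|\\
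        &\geq\sum_{i=1}^m\langle u_i,x_\omega\rangle^2-2|S_\omega\setminus P_\omega|
        \;\geq\;\frac mp+2d-2|S_\omega|.
    \end{align*}
    Each row of $\dual$ is nonzero, so each vertex lies in exactly $2^{p-1}$ of the sets $S_\omega$.
    The mean of $2|S_\omega|$ over $\omega\neq0$ is thus $m+m/(2^p-1)$.
    Hence the mean of $\|U_\omega\|$ over $\omega\neq0$ is at least the left side of \eqref{eq:lower}.

    On the other hand, the orthogonality of characters gives
    $$
        \sum_\omega\|U_\omega\|^2=2^p\sum_{\dual(i)=\dual(i')}\langle u_i,u_{i'}\rangle\leq2^p\,C.
    $$
    By the Cauchy--Schwarz inequality, the same mean is at most the right side of \eqref{eq:lower}.
\end{proof}

The second proposition is an instance of Delsarte's linear programming bound for binary codes, with a polynomial of degree three; see \cite[Chapter~17]{MS1977}.
We include the short proof.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
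    By \eqref{eq:Gale}, we can choose $p-q$ vertices with linearly independent rows.
    Let $W$ be the set of the other $N$ vertices, and let $\Omega$ be the $q$-dimensional space of functionals vanishing on the chosen rows.
    For $\omega\in\Omega$ we have $S_\omega\subset W$, and we put
    $$
        t(\omega)\coloneqq\sum_{i\in W}(-1)^{\omega(\dual(i))}=N-2|S_\omega|.
    $$
    Then $t(0)=N$, and Lemma~\ref{lemma:hyperplane} gives $t(\omega)\leq j$ for $\omega\neq0$.

    Write $\E$ for the mean over $\Omega$.
    The moment $\E[t^k]$ counts the tuples $(i_1,\ldots,i_k)\in W^k$ such that $\dual(i_1)+\dots+\dual(i_k)$ is annihilated by $\Omega$.
    Thus $z\coloneqq\E[t]$ is the number of $i\in W$ whose row is annihilated by $\Omega$.
    The pairs $(i,i)$ show that $\E[t^2]\geq N$.
    Each of the $z$ vertices $i$ gives $3N-2$ triples of the forms $(i,h,h)$, $(h,i,h)$, and $(h,h,i)$, and different $i$ give different triples.
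    Hence $\E[t^3]\geq(3N-2)z$.

    Let $\beta=N/j$, so that $\beta>j$, and consider
    $$
        f(t)=(t-j)(t+\beta)^2=t^3+(2\beta-j)t^2+(\beta^2-2N)t-\frac{N^2}{j}.
    $$
    The moment bounds give
    $$
        \E[f(t)]\geq(N-2+\beta^2)z+(2\beta-j)N-\frac{N^2}{j}\geq\frac{N(N-j^2)}{j}.
    $$
    Since $f(t(\omega))\leq0$ for all $\omega\neq0$, we also have
    $$
        \E[f(t)]\leq2^{-q}f(N)=2^{-q}\,\frac{(N-j)N^2(j+1)^2}{j^2}.
    $$
    Comparing the two estimates gives \eqref{eq:upper}.
\end{proof}

\end{document}
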